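\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lem}{\lesssim}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\an}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{MR}{Theorem MR}
\numberwithin{equation}{section}

\title{\Large Vorticity Layer and Convergence Rates of the Inviscid Limit of Free Surface Navier-Stokes Equations: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of F.~Wu's theorems on the vorticity layer and on the convergence rates in the inviscid limit of the free surface Navier-Stokes equations without surface tension. Starting from the existence theorem of Masmoudi and Rousset, we use only pointwise identities, the maximum principle and $L^2$ energy estimates. The exponents $\frac12$ for the velocity and $\frac14$ for the vorticity, which Wu obtains for special Euler boundary data, are shown to hold for all Euler boundary data. One assertion of the layer theorem has to be corrected: the pressure gradient always converges uniformly.
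\end{abstract}

\tableofcontents

\section{Introduction}

A fluid of viscosity $\e$ fills the region $\Omega_t=\{(y,z)\in\R^2\times\R:\ z<h(t,y)\}$ and moves under gravity according to
\begin{equation}\label{NS0}
\left\{\begin{array}{ll}
u_t+u\cdot\nabla u+\nabla p=\e\triangle u,\qquad \nabla\cdot u=0, & \text{in }\Omega_t,\\[4pt]
\p_th=u\cdot\NN,\qquad p\nn-2\e\,\cS u\,\nn=gh\nn, & \text{on }\p\Omega_t.
\end{array}\right.
\end{equation}
Here $\NN=(-\nabla_yh,1)$, $\nn=\NN/|\NN|$, and $\cS u$ is the symmetric part of $\nabla u$. The Euler system is the case $\e=0$. With $\Pi=I-\nn\otimes\nn$, a viscous solution has $\Pi\cS u\,\nn=0$ on the surface, while an Euler solution need not. The vorticity layer is called \emph{weak} if the vorticity converges uniformly as $\e\to0$, and \emph{strong} otherwise.

Wu \cite{Wu} has two main theorems for (\ref{NS0}). His Theorem 1.2 gives conditions for a strong layer, and his Theorem 1.4 gives convergence rates. We reprove both, in stronger forms, with one exception. His Theorem 1.2 also asserts that the pressure gradient fails to converge uniformly when the layer is strong. That assertion is incorrect, and we prove the opposite. His separate result with surface tension, \cite[Theorem 1.7]{Wu}, is not treated here.

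\subsection{Survey of Previous Results}

Masmoudi and Rousset \cite{MR} solved (\ref{NS0}) on a time interval independent of $\e$ and passed to the limit by compactness. Their theorem contains no rates, no estimates of time derivatives, and no statement on convergence of the vorticity. For uniform estimates with surface tension, see Elgindi and Lee \cite{EL} and Wang and Xin \cite{WX}. For an $L^2$ distance between two inviscid solutions, see Ifrim, Pineau, Tataru and Taylor \cite{IPTT}.

Wu \cite{Wu} builds on \cite{MR}. He studies the layer with Lagrangian coordinates, parabolic fundamental solutions and symbolic calculus. For the rates, he couples the tangential and normal estimates, closes them with a paradifferential estimate for the vorticity, and distinguishes two kinds of Euler boundary data. Chen and Ding \cite{CD} follow the same route for MHD. We know of no other proof.

Several devices used below are borrowed. The good unknown is due to Alinhac \cite{Al}, and is used in \cite{MR} and, for differences, in \cite{Wu}. We keep it divergence free with the Piola transform, as Beale \cite{Be} does for the velocity, and with modified Lie derivatives, as in Lindblad \cite{Li}. The formula for the vorticity on a stress free surface is classical \cite{LH}. Section \ref{S23} adapts the pressure splitting and the unknown $\Pi\cS u\,\nn$ of \cite{MR}. Section \ref{S44} combines a comparison of Bona-Smith type \cite{BS,Ma} with an explicit boundary corrector, a standard tool for slip conditions \cite{GK}.

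\subsection{Formulation of the Problem}

As in \cite{MR}, we map $\R^3_-$ onto $\Omega_t$ by $(y,z)\mapsto(y,\vp)$. Here $\vp=Az+\eta$, $\eta=\chi(zD_y)h$, $\chi$ is a smooth cutoff equal to $1$ near the origin, and $A$ is so large that $\p_z\vp\geq1$ initially. Apart from Theorem MR below, all we use about the extension kernel is that $\eta|_{z=0}=h$ and
\begin{equation}\label{ext}
\|\nabla^j\eta\|_{L^\infty_zL^2_y}\lem|h|_{H^j},\qquad \|\nabla^{j+1}\eta\|_{L^2}\lem|h|_{H^{j+1/2}},\qquad j\geq0.
\end{equation}
Let $v,q$ be the velocity and pressure in these coordinates. Extend $\NN$ as $(-\nabla_y\eta,1)$, and put
\[
J=\p_z\vp,\qquad Pw=(Jw_y,\,w\cdot\NN),\qquad Q=J^{-1}P,\qquad E=JQQ^\top .
\]
The physical gradient is $\nabla^\vp=Q^\top\nabla$. We have $J\nabla^\vp\cdot w=\dv(Pw)$ and $J\triangle^\vp=\dv(E\nabla)$. The vorticity is $\omega=\nabla^\vp\times v$, and the material derivative is
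\[
D=\p_t+v_y\cdot\nabla_y+V\p_z,\qquad JV=v\cdot\NN-\p_t\eta .
\]
The system, in which $\nabla q\in L^2$, becomes
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
Dv+\nabla^\vp q=\e\triangle^\vp v,\qquad \dv(Pv)=0, & z<0,\\[4pt]
V=0,\qquad q\nn-2\e\,\cS^\vp v\,\nn=gh\nn, & z=0.
\end{array}\right.
\end{equation}
When two solutions are compared, a superscript $\e$ marks the viscous one, and the Euler solution is unmarked. For any quantity $f$ we write $\hat f=f^\e-f$. For example, $\widehat{\nabla^\vp q}=\nabla^{\vp^\e}q^\e-\nabla^\vp q$.

Let $Z_0=\p_t$, $Z_1=\p_1$, $Z_2=\p_2$ and $Z_3=\theta\p_z$, where $\theta=\frac z{1-z}$. Write $Z=(Z_1,Z_2,Z_3)$, let $\|\cdot\|$ be the norm of $L^2(\R^3_-)$, and set
\[
\|f\|_{j,\ell}^2=\sum_{|\alpha|\leq j,\ \alpha_0\leq\ell}\|Z^\alpha f\|^2,\qquad Z^\alpha=Z_0^{\alpha_0}Z_1^{\alpha_1}Z_2^{\alpha_2}Z_3^{\alpha_3}.
\]
Replacing $L^2(\R^3_-)$ by $L^2(\R^2)$ defines $|f|_{j,\ell}$, and replacing it by $L^\infty_zL^2_y$ defines $\an f_{j,\ell}$. Wu's spaces $X^j$ and $X^{j-1,1}$ correspond to $\ell=j$ and $\ell=j-1$. The space $Y^j$ is the $L^\infty$ version of $X^j$. These norms dominate his tangential norms, which omit $Z_3$. Norms with a negative index are zero.

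We fix $m\geq6$ and put $s=m-2\geq4$. Constants do not depend on $\e$, which is small. The hypotheses on the data are those of \cite{Wu}. The data $(v_0^\e,h_0^\e)$ converge in $L^2$ to $(v_0,h_0)$. On $z=0$ they satisfy the compatibility condition $\Pi\cS^\vp v\,\nn=0$ and the Taylor sign condition $g-\p_z^\vp q\geq c_0>0$. Finally,
\begin{equation}\label{data}
\begin{array}{l}
|h_0^\e|_{X^{m-1,1}}+\sqrt\e\,|h_0^\e|_{H^{m+1/2}}+\|v_0^\e\|_{X^{m-1,1}}+\|\omega_0^\e\|_{X^{m-1}}\\[4pt]
\qquad+\,\|(\omega_0^\e,Z\omega_0^\e)\|_{L^\infty}+\sqrt\e\,\|\p_z\omega_0^\e\|_{L^\infty}\leq C.
\end{array}
\end{equation}
Wu also bounds time derivatives in the second term, which we do not need. As in \cite{Wu}, the viscous solutions are classical and attain the initial time derivatives in (\ref{data}). Precisely, $v^\e,\nabla v^\e\in L^2(0,T;X^{m-1})$ for each fixed $\e$, with no uniformity assumed.

The following is \cite[Theorems 1.1 and 1.2]{MR}.

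\begin{MR}
Let the data satisfy the compatibility and Taylor sign conditions, and let
\[
|h_0^\e|_{H^m}+\sqrt\e|h_0^\e|_{H^{m+1/2}}+\|v_0^\e\|_{m,0}+\|\p_zv_0^\e\|_{m-1,0}+\|(\p_zv_0^\e,Z\p_zv_0^\e,\sqrt\e\,\p_z^2v_0^\e)\|_{L^\infty}
\]
be bounded. Then the solutions exist on a common interval $[0,T]$, where $J^\e\geq c>0$ and
\begin{equation}\label{MRb}
\begin{array}{c}
|h^\e|_{H^m}+\|v^\e\|_{m,0}+\|\p_zv^\e\|_{s,0}+\|(\p_zv^\e,Z\p_zv^\e,\sqrt\e\,\p_z^2v^\e)\|_{L^\infty}\leq C,\\[4pt]
\displaystyle\int_0^T\big(\|\p_zv^\e\|_{s+1,0}^4+\e\|\nabla^2v^\e\|_{s,0}^2\big)\,\mathrm dt\leq C.
\end{array}
\end{equation}
If the data converge in $L^2$, the solutions converge in $L^\infty(0,T;L^2)$ to the unique Euler solution with the limiting data.
\end{MR}

In \cite{MR} the sign condition is imposed on the inviscid part of the pressure. This makes no difference for small $\e$, since the other part is harmonic with boundary value $O(\e)$ in $H^s$. We check in Section \ref{S22} that (\ref{data}) gives the required bound on the data. By weak compactness, the Euler solution inherits those bounds in (\ref{MRb}) which carry no factor $\e$. We never decrease $T$, so our results hold on any interval where the conclusions of Theorem MR hold.

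\subsection{Main Results for N-S Equations without Surface Tension}

The hypotheses above are in force throughout. We use no result of \cite{Wu}, so we first prove the regularity in time that is needed.

\begin{proposition}\label{PropT}
On $[0,T]$,
\[
\|v^\e\|_{s,s-1}+\|\nabla v^\e\|_{s,s-1}+\sqrt\e\,\|\nabla^2v^\e\|_{s-1,s-2}\leq C.
\]
\end{proposition}

Let $\mathcal X(t,\cdot)$ be the flow of the Lipschitz field $(v_y,V)$. This is the Euler particle flow in the fixed coordinates.

\begin{theorem}\label{ThmL}
Uniformly on $[0,T]\times\R^3_-$, as $\e\to0$,
\begin{gather}
|\hat\omega|=|\NN|\,\big|\widehat{\p_z^\vp v}\big|+o(1)=\sqrt2\,\big|\widehat{\cS^\vp v}\big|+o(1),\label{same}\\
\widehat{\nabla^\vp q}=o(1).\label{pres}
\end{gather}

(1) We have $|\hat\omega(t,\mathcal X(t,x))-\hat\omega(0,x)|\leq C\sqrt t$. Thus if $\sup_{\mathcal A_0}|\hat\omega(0)|\geq\delta$ on a set $\mathcal A_0$, which may depend on $\e$, then $\sup_{\mathcal X(t,\mathcal A_0)}|\hat\omega(t)|\geq\delta/2$ for every $t\leq\min\{T,(\delta/2C)^2\}$.

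(2) Suppose that $\omega$ is continuous up to the boundary, which is the case if $\|\hat\omega(0)\|_{L^\infty}\to0$. Then
\[
\hat\omega|_{z=0}\longrightarrow-2\,\nn\times\cS^\vp v\,\nn|_{z=0}\quad\text{uniformly on }[0,T]\times\R^2 .
\]
Thus, for arbitrary widths $l_\e>0$,
\[
\liminf_{\e\to0}\|\hat\omega\|_{L^\infty((0,T]\times\R^2\times(-l_\e,0))}\geq2\sup_{(0,T]\times\{z=0\}}|\Pi\cS^\vp v\,\nn| .
\]

(3) We have $\|\hat\omega\|_{L^\infty((0,T]\times\R^3_-)}\to0$ if and only if $\|\hat\omega(0)\|_{L^\infty}\to0$ and $\Pi\cS^\vp v\,\nn|_{z=0}=0$ in $[0,T]$.
\end{theorem}

\begin{remark}
By (\ref{same}), the normal derivative and the strain tensor converge uniformly on a family of sets exactly when the vorticity does. So parts (1)--(3) contain the three parts of \cite[Theorem 1.2]{Wu}, except for the nonconvergence of $\nabla^\vp q$, which (\ref{pres}) rules out. Wu's part (3) states necessity only.
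\end{remark}

\begin{theorem}\label{ThmR}
Assume $g-\p_z^\vp q|_{z=0}\geq c_0>0$ in $[0,T]$. Let $1\leq k\leq m-2$ and $0<\lambda\leq\frac12$, and suppose that
\[
\|\hat v(0)\|_{k,0}+|\hat h(0)|_{H^k}+\|\hat\omega(0)\|_{X^{k-2}}\lem\e^\lambda .
\]
Then, uniformly in $[0,T]$,
\begin{align}
\|\hat v\|_{X^{k-1,1}}+|\hat h|_{X^{k-1,1}}+\big\|\widehat{\nabla^\vp q}\big\|_{X^{k-2}}&\lem\e^\lambda,\label{R1}\\
\big\|\widehat{\NN\cdot\p_z^\vp v}\big\|_{X^{k-1}}+\big\|\widehat{\NN\cdot\omega}\big\|_{X^{k-1}}&\lem\e^\lambda,\label{R2}\\
\|\hat\omega\|_{X^{k-2}}+\big\|\widehat{\p_z^\vp v}\big\|_{X^{k-2}}+\big\|\widehat{\triangle^\vp q}\big\|_{X^{k-2}}&\lem\e^{\lambda/2},\label{R3}\\
\|\hat v\|_{Y^{k-2}}+|\hat h|_{Y^{k-2}}+\big\|\widehat{\NN\cdot\p_z^\vp v}\big\|_{Y^{k-3}}+\big\|\widehat{\NN\cdot\omega}\big\|_{Y^{k-3}}&\lem\e^{\lambda/2}.\label{R4}
\end{align}
\end{theorem}

\begin{remark}
(i) Both cases of \cite[Theorem 1.4]{Wu} follow by taking $\lambda=\min\{\frac12,\lambda^v,\lambda^h,\lambda_i^\omega\}$, $i=1,2$, where $\lambda^v,\lambda^h,\lambda_i^\omega$ are his rates for the data. When $\Pi\cS^\vp v\,\nn|_{z=0}\neq0$, he has $\frac14$ in place of $\frac12$. When it vanishes, he has $\frac12$ with one derivative fewer.

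(ii) The exponent $\frac14$ for the vorticity is optimal. Suppose, in Theorem \ref{ThmL}(2), that $\Pi\cS^\vp v\,\nn\neq0$ at some boundary point at time $t$. Since $|\nabla\omega^\e|\lem\e^{-1/2}$, we get $|\hat\omega(t)|\geq c$ on a fixed disc times $(-c\sqrt\e,0)$. Hence $\|\hat\omega(t)\|\gtrsim\e^{1/4}$.
\end{remark}

The strategy for the rates is as follows. By (\ref{MRb}), the viscous term is a force of size $\sqrt\e$, so we need only a stability estimate for the Euler equations. With an exactly divergence free unknown, this estimate closes without $\p_z\hat v$. Time derivatives are then read off from the equation. The vorticity is estimated last, and a single argument covers all Euler boundary data.

Section 2 collects the tools and proves Proposition \ref{PropT}. Section 3 proves Theorem \ref{ThmL} apart from (\ref{pres}); from Section 2 it needs only Lemma \ref{alg}, (\ref{coef0}) and (\ref{conv}). Section 4 proves (\ref{pres}) and Theorem \ref{ThmR}.

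\section{Vorticity, Normal Derivatives and Regularity in Time}

\subsection{Vorticity and Normal Derivatives}

For a solution of (\ref{NS}) with $\e\geq0$, put
\[
M=(\p_j^\vp v_i)_{ij},\qquad \xi=\p_z^\vp v,\qquad \zeta=2\,\nn\times\cS^\vp v\,\nn,\qquad \psi=2\e\,\cS^\vp v\,\nn\cdot\nn .
\]
On $z=0$ we have $q=g\eta+\psi$, and also $\zeta=0$ if $\e>0$. Differentiating (\ref{NS}) gives
\begin{equation}\label{grad}
\begin{array}{c}
(D-\e\triangle^\vp)\omega=M\omega,\qquad (D-\e\triangle^\vp)M=-M^2-(\nabla^\vp)^2q,\\[4pt]
\dv(E\nabla q)=-\dv(PMv)=-J\operatorname{tr}M^2 .
\end{array}
\end{equation}
Call a quantity \emph{tangential} if it is a polynomial in $\nabla_yv$, without constant term, whose coefficients are smooth functions of $\nabla_y\eta$.

\begin{lemma}\label{alg}
(i) The quantities $M-\xi\otimes\NN$, $\NN\cdot\xi$, $\omega-\NN\times\xi$, $\NN\cdot\omega$, $\omega-\zeta$ and $\cS^\vp v\,\nn\cdot\nn$ are tangential and linear in $\nabla_yv$.

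(ii) Both $\xi$ and $M$ are linear in $(\omega,\nabla_yv)$, and also in $(\zeta,\nabla_yv)$, with coefficients smooth in $\nabla_y\eta$.

(iii) We have $M\omega=K_1\omega+K_0$ with $K_0,K_1$ tangential. The matrix $M^2$ has the same form.
\end{lemma}

\begin{proof}
Let $B$ be the matrix with columns $\p_1v,\p_2v,0$. Since $\nabla^\vp=(\nabla_y,0)+\NN\p_z^\vp$, we have $M=B+\xi\otimes\NN$. As $\operatorname{tr}M=0$, it follows that
\[
\begin{array}{ll}
\NN\cdot\xi=-\nabla_y\cdot v_y,&\omega=(\nabla_y,0)\times v+\NN\times\xi,\\[3pt]
\cS^\vp v\,\nn\cdot\nn=B\nn\cdot\nn+\NN\cdot\xi,\quad&\zeta=\nn\times(B+B^\top)\nn+\NN\times\xi .
\end{array}
\]
This is (i). Part (ii) follows from $|\NN|^2\xi=(\NN\cdot\xi)\NN+(\NN\times\xi)\times\NN$. For (iii), use
\[
M\omega=B\omega+(\NN\cdot\omega)\xi,\qquad M^2=BM+\xi\otimes\big(B^\top\NN+(\NN\cdot\xi)\NN\big).\qedhere
\]
\end{proof}

\subsection{Products and Linear Estimates}\label{S22}

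When the index $\ell$ is fixed, we omit it from the norms.

Let $\tilde Z^\alpha$ be $Z^\alpha$ with $Z_3$ replaced by $f\mapsto\p_z(\theta f)$, so that $\tilde Z^\alpha\p_z=\p_zZ^\alpha$. For a vector field $F$ put $\mathcal L^\alpha F=(\tilde Z^\alpha F_y,Z^\alpha F_3)$ and $\mathcal K^\alpha F=(Z^\alpha F_y,\tilde Z^\alpha F_3)$. Then
\begin{equation}\label{Lie}
\tilde Z^\alpha\dv=\dv\mathcal L^\alpha,\qquad \mathcal K^\alpha\nabla=\nabla Z^\alpha .
\end{equation}
Each of these three operators differs from $Z^\alpha$ by terms with fewer factors $Z_3$. The coefficients of those terms are functions of $z$, bounded with all their derivatives.

The fundamental theorem of calculus in $z$ and Sobolev's inequality in $y$ give
\begin{equation}\label{tr}
\an f_j^2\lem\|f\|_j\|\p_zf\|_j,\qquad \|f\|_{L^\infty}\lem\an f_{2,0}.
\end{equation}
On each horizontal plane, $H^2\cdot L^2$ and $H^1\cdot H^1$ are contained in $L^2$. Hence
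\begin{equation}\label{P0}
\|Z^\beta f\,Z^\gamma w\|\lem\an f_{i,\beta_0}\|w\|_{j,\gamma_0}\quad\text{if }|\beta|\leq i,\ |\gamma|\leq j,\ |\beta|+|\gamma|\leq i+j-2,
\end{equation}
and likewise in $L^\infty_zL^2_y$ with $\an w_{j,\gamma_0}$ on the right. By Leibniz' rule, for $i\geq\max\{j,2\}$,
\begin{equation}\label{P1}
\|fw\|_j\lem\an f_i\|w\|_j,\qquad \|fw\|_j\lem\|f\|_i\an w_j,\qquad \an{fw}_j\lem\an f_i\an w_j .
\end{equation}
For $i\geq\max\{j,3\}$ and $|\alpha|\leq j$ we also get
\begin{equation}\label{P2}
\|[Z^\alpha,f]w\|\lem\an f_i\|w\|_{j-1},\qquad \|fw\|_j\lem\|f\|_{L^\infty}\|w\|_j+\|f\|_i\an w_{j-1}.
\end{equation}
We ignore additive constants in the norms of coefficients such as $J$ and $P$. By the chain rule, smooth functions preserve boundedness in $\an\cdot_i$ for $i\geq2$. By (\ref{P1}), on such bounded sets they are Lipschitz for $\|\cdot\|_j$ and $\an\cdot_j$, $j\leq i$.

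In particular, Lemma \ref{alg}(ii) and (\ref{data}) bound $\|\p_zv_0^\e\|_{m-1,0}$. Then (\ref{tr}) bounds $\nabla_yv_0^\e$ and $Z\nabla_yv_0^\e$ in $L^\infty$, and Lemma \ref{alg}(ii) gives the remaining hypotheses of Theorem MR.

Write $D=\p_t+b\cdot Z$ with $b=(v_y,\,V/z-V)$. We have $V/z=\int_0^1(\p_zV)(y,\varrho z)\,\mathrm d\varrho$. Minkowski's inequality and $\dv(Pv)=0$ give
\begin{equation}\label{Hardy}
\|V/z\|_j\lem\|\p_zV\|_j,\quad \an{V/z}_j\lem\an{\p_zV}_j,\quad \p_z(JV)=-\p_tJ-\nabla_y\cdot(Jv_y).
\end{equation}
By (\ref{P0}), for $|\alpha|\leq s$,
\begin{equation}\label{comD}
\|[Z^\alpha,D]f\|\lem\an b_{s-1}\|f\|_{|\alpha|}+\mathbf 1_{\{|\alpha|=s\}}\|Z^\alpha b\|\,\|Zf\|_{L^\infty}.
\end{equation}

Since $\|\nabla_yf\|^2_{L^\infty_zL^2_y}\leq2\|\triangle_yf\|\|\p_zf\|$, (\ref{MRb}) bounds $\an{\nabla_yv}_{s,0}$. It therefore bounds $\p_th=v\cdot\NN$ in $H^{s+1}$. So both the viscous and the Euler solutions satisfy
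\begin{equation}\label{coef0}
\an{(v,\nabla_yv,\nabla\eta,\nabla^2\eta,\p_t\eta,\nabla\p_t\eta,V,\nabla V,b)}_{s,0}\leq C.
\end{equation}
Interpolating between $L^2$ convergence and (\ref{MRb}), and using (\ref{tr}), we obtain, uniformly in time,
\begin{equation}\label{conv}
\|\hat v\|_{s,0}+|\hat h|_{H^s}+\|(\hat v,\nabla_y\hat v,\nabla\hat\eta,\hat V)\|_{L^\infty}\to0 .
\end{equation}

\begin{lemma}\label{lin}
Suppose $\|\nabla\eta\|_s+\|\nabla^2\eta\|_s\leq C$, and let $|\alpha|\leq j\leq s$.

(i) Let $\mu\in\{0,1\}$, and let $\rho$ be the variational solution of $\dv(E\nabla\rho)-\mu\rho=\dv F$ with $\rho=\rho_0$ on $z=0$. Then
\[
\|\nabla\rho\|_j+\mu\|\rho\|_j\lem\|F\|_j+\|\nabla\rho_0\|_j+\mu\|\rho_0\|_j .
\]
Moreover, any $\rho$ with $\rho=\rho_0$ on $z=0$ satisfies
\[
\|\nabla^2\rho\|_j\lem\|\dv(E\nabla\rho)\|_j+\|\nabla\rho\|_j+\|\nabla\nabla_y\rho_0\|_j .
\]

(ii) Let $Df=\dv F+R$, where $f=0$ or $F_3=0$ on $z=0$. Put
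\[
\mathcal R=\|f\|_j\Big(\|f\|_j+\|R\|_j+\sum_{|\beta|\leq j,\ \beta_0\leq\ell}\|[Z^\beta,D]f\|\Big).
\]
Then
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|Z^\alpha f\|^2+\int Z^\alpha F\cdot\nabla Z^\alpha f\lem\|F\|_{|\alpha|-1}\|Z^\alpha f\|_{H^1}+\mathcal R .
\]

(iii) If in (ii) $F=\e QQ^\top\nabla f+\sqrt\e\,F'$, there is an energy $\mathcal E_j(f)\simeq\|f\|_j^2$ such that
\[
\frac{\mathrm d}{\mathrm dt}\mathcal E_j(f)+c\,\e\|\nabla f\|_j^2\lem\|F'\|_j^2+\mathcal R .
\]
\end{lemma}

\begin{proof}
(i) Apply $\tilde Z^\alpha$, use (\ref{Lie}), and test with $Z^\alpha(\rho-\rho_0)$. By (\ref{P2}),
\[
\|\mathcal L^\alpha(E\nabla\rho)-E\nabla Z^\alpha\rho\|\lem\|\nabla\rho\|_{|\alpha|-1}.
\]
Since $E$ is uniformly positive, induction on $|\alpha|$ gives the first estimate. Apply that estimate, for $i=1,2$, to
\[
\dv(E\nabla\p_i\rho)=\p_i\dv(E\nabla\rho)-\dv(\p_iE\,\nabla\rho),
\]
and recover $\p_z^2\rho$ from $\dv(E\nabla\rho)$. The error terms satisfy
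\[
\|\nabla E\,\nabla\rho\|_j\lem\an{\nabla\rho}_j\lem\|\nabla\rho\|_j^{1/2}\|\nabla^2\rho\|_j^{1/2},
\]
so Young's inequality gives the second estimate.

(ii) Apply $Z^\alpha$ and test with $Z^\alpha f$. The field $(v_y,V)$ is Lipschitz and tangent to the boundary. By (\ref{Lie}), $Z^\alpha\dv F$ equals $\dv\mathcal L^\alpha F$ plus terms $c_\beta(z)\dv\mathcal L^\beta F$ with $\beta<\alpha$. Integrating these by parts leaves no boundary terms.

(iii) By (ii) and (\ref{P2}),
\[
\frac{\mathrm d}{\mathrm dt}\|Z^\alpha f\|^2+c\,\e\|\nabla Z^\alpha f\|^2\lem\e\|\nabla f\|_{|\alpha|-1}^2+\|F'\|_j^2+\mathcal R .
\]
Take $\mathcal E_j(f)=\sum_\alpha\vartheta^{|\alpha|}\|Z^\alpha f\|^2$ with a small constant $\vartheta>0$.
\end{proof}

\subsection{Estimates of Time Derivatives}\label{S23}

\begin{proof}[Proof of Proposition \ref{PropT}]
We drop the superscript $\e$. We bound
\[
\cN=1+\|v\|_{s,\ell}+\|\nabla v\|_{s,\ell}
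\]
by induction on $\ell$. The case $\ell=0$ is (\ref{MRb}), so let $1\leq\ell\leq s-1$. Every $Z^\alpha$ of order $s$ then contains a spatial derivative.

\emph{Step 1: the coefficients.} By the trace theorem and (\ref{P1}), summing over $|\alpha|\leq s$ with $\alpha_0\leq\ell$,
\[
\sum|Z^\alpha\p_th|_{H^{1/2}}\lem\|v\cdot\NN\|_s+\|\nabla(v\cdot\NN)\|_s\lem\cN\Big(1+\sum|Z^\alpha h|_{H^{3/2}}\Big).
\]
Used successively with $0,\dots,\ell-1$ in place of $\ell$, this shows that $\sum|Z^\alpha h|_{H^{3/2}}\leq C$ at level $\ell$. By (\ref{ext}) and (\ref{Hardy}),
\begin{equation}\label{geo}
\begin{array}{c}
\|\nabla\eta\|_s+\|\nabla^2\eta\|_s+\an{\nabla^2\eta}_{s-1}\leq C,\\[4pt]
\an{(\p_t\eta,V)}_s+\|\nabla(\p_t\eta,V)\|_s+\an{(\nabla\p_t\eta,\nabla V,b)}_{s-1}\lem\cN .
\end{array}
\end{equation}
So Lemma \ref{lin} applies, and all products below are covered by two rules.

(a) Smooth functions of $\nabla\eta$ are bounded multipliers for $\|\cdot\|_j$, $j\leq s$. Also $\|f\nabla^2\eta\|_j\lem\|f\|_j+\|f\|_{L^\infty}$.

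(b) Suppose $\|f\|_{L^\infty}\leq C$, and $\|f\|_s+\|w\|_s+\an w_{s-1}\lem\cN$ at levels $\ell$ and $\ell-1$. Then $\|fw\|_s\lem\cN$. This is (\ref{P2}), together with the observation that at most one factor in (\ref{P0}) carries $\ell$ time derivatives. The other factor is bounded by induction.

In the same way, (\ref{comD}) gives $\|[Z^\alpha,D]f\|\lem\cN$ for $f=v,\nabla_yv,\zeta$.

For $j\in\{s-1,s\}$ put $d_j=\sqrt\e\|\nabla\nabla_yv\|_j$ and $e_j=\sqrt\e\|\nabla\zeta\|_j$. Then $d_{s-1}\lem\sqrt\e\,\cN$. By Lemma \ref{alg}(ii),
\begin{equation}\label{equiv}
\cN\simeq1+\|v\|_s+\|\nabla_yv\|_s+\|\zeta\|_s,\qquad \sqrt\e\,\|(\nabla M,\nabla^2v)\|_j\lem\cN+d_j+e_j .
\end{equation}

\emph{Step 2: the pressure.} Write $q=\bar q+r$, where $\dv(E\nabla r)=r$ and $r=\psi$ on $z=0$. Thus $\bar q=g\eta$ on $z=0$. By Lemma \ref{alg}, $\psi/\e$ is tangential and $\|Mv\|_s+\|M^2\|_s\lem\cN$. Apply the first estimate of Lemma \ref{lin}(i) to $r$ and $q$, and the second to $\bar q$, using (\ref{grad}). This gives
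\begin{equation}\label{pq}
\|r\|_j+\|\nabla r\|_j\lem\e\cN+\sqrt\e\,d_j,\qquad \|\nabla\bar q\|_j+\|\nabla^2\bar q\|_j\lem\cN+d_j .
\end{equation}
In particular $\|r\|_s\lem\|r\|_{s-1}+\|\nabla r\|_{s-1}\lem\e\cN$. Since $\|\nabla\psi\|_{3,0}\lem\e$, Lemma \ref{lin}(i) also gives $\|\nabla^2r\|_{2,0}\lem\e$. Hence $\|(r,\nabla r)\|_{L^\infty}\lem\e$.

\emph{Step 3: horizontal derivatives.} The stress $\tau=2\e\cS^\vp v-rI$ satisfies
\[
Dv+\nabla^\vp\bar q=J^{-1}\dv(P\tau),
\]
and the third row $\NN^\top\tau$ of $P\tau$ vanishes on $z=0$. By Step 2 and (\ref{MRb}),
\[
\|\tau\|_s+\|\tau\|_{L^\infty}\lem\e\cN,\qquad \|\nabla(P\tau)\|_s+\|\nabla(P\tau)\|_{L^\infty}\lem\cN+d_s+e_s .
\]
For $w=\p_iv$, $i=1,2$, we get $Dw=\dv F+R$ with $F=J^{-1}\p_i(P\tau)$ and
\[
R=-w_y\cdot\nabla_yv-\p_iV\,\p_zv-\p_i\nabla^\vp\bar q+\p_i(J^{-1})\dv(P\tau)-\nabla(J^{-1})\cdot\p_i(P\tau).
\]
Here $F_3=0$ on $z=0$. Rules (a) and (b) give $\|R\|_s+\|Dv\|_s\lem\cN+d_s+e_s$. Together with (\ref{P2}), they also give, for $|\alpha|\leq s$,
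\[
\|F\|_{s-1}+\big\|Z^\alpha F-Q\,(2\e\,\cS^\vp Z^\alpha w-Z^\alpha\p_ir\,I)\big\|\lem\e\cN,\qquad \|\nabla^\vp\cdot Z^\alpha w\|\lem\cN .
\]
The last bound holds because $\nabla^\vp\cdot v=0$. Therefore
\[
\int Z^\alpha F\cdot\nabla Z^\alpha w\geq2\e\|\cS^\vp Z^\alpha w\|^2-C\cN(\cN+d_s).
\]
We use Korn's inequality $\|\nabla f\|\lem\|\cS^\vp f\|+\|f\|$ for $f\in H^1$ (see \cite{MR,Ni}). Its constant is uniform when $\nabla\vp$, $\nabla^2\vp$ and $J^{-1}$ are bounded. Lemma \ref{lin}(ii), applied to $w$ and, with $F=0$, to $v$, now yields
\begin{equation}\label{E1}
\frac{\mathrm d}{\mathrm dt}\big(\|v\|_s^2+\|\nabla_yv\|_s^2\big)+c\,d_s^2\lem\cN(\cN+e_s).
\end{equation}

\emph{Step 4: the normal derivative.} We have $\zeta=LM$, where the linear map $L$ depends smoothly on $\nabla_y\eta$. Apply $L$ to the equation for $M$ in (\ref{grad}). Put $\e L\triangle^\vp M$ and $L(\nabla^\vp)^2r$ in divergence form. The result is
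\[
D\zeta=\dv(\e QQ^\top\nabla\zeta+\sqrt\e\,F')+R,\qquad \zeta|_{z=0}=0 .
\]
Up to coefficients smooth in $\nabla\eta$, the terms of $\sqrt\e\,F'$ are $\e M\nabla^2\eta$ and $\nabla r$. Those of $R$ are $(DL)M$, $M^2$, $(\nabla^\vp)^2\bar q$ and $(\e\nabla M,\nabla r)\nabla^2\eta$. Hence $\|F'\|_j\lem\cN+d_j$ and $\|R\|_j\lem\cN+d_j+e_j$. By Lemma \ref{lin}(iii),
\begin{equation}\label{E2}
\frac{\mathrm d}{\mathrm dt}\mathcal E_j(\zeta)+c\,e_j^2\lem\cN^2+d_j^2 .
\end{equation}

Add a large multiple of (\ref{E1}) to (\ref{E2}) with $j=s$. By (\ref{equiv}), (\ref{data}) and Gronwall's inequality, $\cN\leq C$ on $[0,T]$. This completes the induction.

Finally take $(j,\ell)=(s-1,s-2)$ in (\ref{E2}). The time derivative on the left is $O(\|\zeta\|_{s,s-1}^2)=O(1)$. So $e_{s-1}\leq C$, and (\ref{equiv}) bounds $\sqrt\e\|\nabla^2v\|_{s-1,s-2}$.
\end{proof}

The Euler solution inherits $\cN\leq C$ by weak compactness. From now on, for $\ell\leq s-1$, both solutions therefore satisfy (\ref{geo}) with $\cN\leq C$. Step 2, used also with $\e=0$, gives
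\begin{equation}\label{qb}
\|\nabla q\|_{s,s-1}+\|\nabla^2q\|_{s,s-1}+\|(\nabla q^\e,\nabla^2q^\e)\|_{2,0}\leq C .
\end{equation}

\section{Strong and Weak Vorticity Layers}

By (\ref{conv}), every tangential quantity converges uniformly. Since $\xi^\e$ is bounded, Lemma \ref{alg}(i) gives
\[
\hat M=\hat\xi\otimes\NN+o(1),\qquad \NN\cdot\hat\xi=o(1),\qquad \hat\omega=\NN\times\hat\xi+o(1).
\]
This proves (\ref{same}).

\subsection{Strong Layer Caused by the Initial Layer}

By (\ref{MRb}) and (\ref{coef0}), the functions $\omega^\e$, $Z\omega^\e$ and $\sqrt\e\,\nabla\omega^\e$ are bounded. So (\ref{grad}) reads
\[
\p_t\omega^\e=\dv F+O(1),\qquad F=\e\,Q^\e(Q^\e)^\top\nabla\omega^\e=O(\sqrt\e).
\]
Take a cube of side $\varrho$ in the closed half space which contains $x$. The mean of $\omega^\e$ over this cube differs from its value at $x$ by $O(\varrho/\sqrt\e)$. By the divergence theorem, the time derivative of the mean is $O(1+\sqrt\e/\varrho)$. The choice $\varrho=\sqrt{\e t}$ gives
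\[
|\omega^\e(t,x)-\omega^\e(0,x)|\lem\sqrt t .
\]
Next, $\frac{\mathrm d}{\mathrm dt'}\omega^\e(t,\mathcal X(t',x))=b(t')\cdot Z\omega^\e(t)$ is bounded. Hence $\omega^\e(t,\mathcal X(t,x))=\omega^\e(t,x)+O(t)$. Finally $D\omega=M\omega$ is bounded, so $\omega(t,\mathcal X(t,x))=\omega(0,x)+O(t)$. These three estimates prove Theorem \ref{ThmL}(1).

\subsection{Strong Layer Caused by the Boundary Values}

If $\|\hat\omega(0)\|_{L^\infty}\to0$, then $\omega(0)$ is a uniform limit of Lipschitz functions, so it is uniformly continuous. The flow $\mathcal X$ is bi-Lipschitz. Along it $D\omega=K_1\omega+K_0$, where $K_0,K_1$ are bounded and Lipschitz in $x$. Thus $\omega$ is uniformly continuous in $x$, uniformly in $t$, and extends continuously to the boundary.

On the boundary $\zeta^\e=0$. Since $\omega-\zeta$ is tangential, we have there
\[
\hat\omega=\hat\zeta+o(1)=-\zeta+o(1).
\]
As $|\zeta|=2|\Pi\cS^\vp v\,\nn|$, this proves Theorem \ref{ThmL}(2).

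\subsection{Weak Layer}

Suppose that $\hat\omega\to0$ uniformly. Letting $t\to0$ in part (1) gives $\|\hat\omega(0)\|_{L^\infty}\to0$. Part (2) then gives $\Pi\cS^\vp v\,\nn|_{z=0}=0$.

Conversely, assume these two conditions. Let $\omega_\varrho(x)=\int\omega(x+\varrho x')\chi_0(x')\,\mathrm dx'$, where $\chi_0\in C_c^\infty(\R^3_-)$ has integral one. With $U=(v_y,V)$,
\[
D\omega_\varrho-(D\omega)_\varrho=\int\big(\omega(x+\varrho x')-\omega(x)\big)\dv_{x'}\Big(\chi_0(x')\frac{U(x+\varrho x')-U(x)}\varrho\Big)\mathrm dx' .
\]
The field $U$ is Lipschitz, and $\omega$ and $D\omega$ are uniformly continuous. Hence
\[
\nu(\varrho):=\|\omega_\varrho-\omega\|_{L^\infty_{t,x}}+\|D\omega_\varrho-D\omega\|_{L^\infty_{t,x}}\to0\qquad(\varrho\to0).
\]
Fix $\varrho$ and put $w=\omega^\e-\omega_\varrho$. By Lemma \ref{alg}(iii) and (\ref{conv}), as $\e\to0$,
\[
|(D^\e-\e\triangle^{\vp^\e})w|\leq C|w|+C\nu(\varrho)+o(1).
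\]
Also $|w|\leq\nu(\varrho)+o(1)$ at $t=0$ and, by part (2), at $z=0$. Apply the maximum principle for bounded solutions to each component, and then Gronwall's inequality. We get $\limsup_{\e\to0}\|\hat\omega\|_{L^\infty_{t,x}}\lem\nu(\varrho)$. Letting $\varrho\to0$ proves Theorem \ref{ThmL}(3).

\section{Convergence Rates of the Inviscid Limit}

\subsection{A Divergence Free Good Unknown}

Note that $P\xi=(\p_zv_y,-\nabla_y\cdot v_y)$ and $\hat Pv=(\p_z\hat\eta\,v_y,-v_y\cdot\nabla_y\hat\eta)$. Define
\begin{equation}\label{W}
W=P^\e\hat v-\hat\eta\,P\xi=P^\e v^\e-Pv-\big(\p_z(\hat\eta v_y),\,-\nabla_y\cdot(\hat\eta v_y)\big).
\end{equation}
The three fields on the right are divergence free, and $(Pv)_3=\p_th$ on $z=0$. Thus
\begin{equation}\label{Wc}
\dv W=0,\qquad W_3|_{z=0}=\p_t\hat h+\nabla_y\cdot(\hat hv_y).
\end{equation}
Put $a=g-\p_z^\vp q$ and $\pi=\hat q-g\hat\eta-\psi^\e$, so that $\pi|_{z=0}=0$. All viscous terms go into the force
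\[
\mathcal F=\e\triangle^{\vp^\e}v^\e-\nabla^{\vp^\e}\psi^\e .
\]
Since $(\nabla^{\vp^\e}-\nabla^\vp)q=-\p_z^\vp q\,\nabla^{\vp^\e}\hat\eta$, we have
\begin{equation}\label{dq}
\widehat{\nabla^\vp q}=\nabla^{\vp^\e}(\pi+\psi^\e)+a\nabla^{\vp^\e}\hat\eta .
\end{equation}
Both solutions satisfy $D\vp=v_3$. Subtracting gives $J\hat V=\hat v\cdot\NN-D^\e\hat\eta$. The difference of the momentum equations is therefore
\[
D^\e\hat v-\xi D^\e\hat\eta+\hat v_y\cdot\nabla_yv+(\hat v\cdot\NN)\xi+\nabla^{\vp^\e}\pi+a\nabla^{\vp^\e}\hat\eta=\mathcal F .
\]
Multiplying by $P^\e$, we obtain
\begin{equation}\label{Weq}
D^\e W+E^\e(\nabla\pi+a\nabla\hat\eta)=R,
\end{equation}
where
\[
R=P^\e\big(\mathcal F-\hat v_y\cdot\nabla_yv-(\hat v\cdot\NN)\xi\big)+(D^\e P^\e)\hat v-\hat\eta\,D^\e(P\xi)+(D^\e\hat\eta)\hat P\xi .
\]

Fix $1\leq k\leq s$. For $\ell\leq s-1$ let $\cD_\ell=\|W\|_{k,\ell}+|\hat h|_{k,\ell}$. By (\ref{ext}) and (\ref{P1}),
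\begin{equation}\label{eta}
\an{\hat\eta}_k+\an{\nabla\hat\eta}_{k-1}+\|\nabla\hat\eta\|_{k-1}+\|\hat\eta P\xi\|_k\lem|\hat h|_k .
\end{equation}
Hence $\cD_\ell\simeq\|\hat v\|_{k,\ell}+|\hat h|_{k,\ell}$.

Since $\p_zW_3=-\nabla_y\cdot W_y$, (\ref{tr}) gives $\an{W_3}_{k-1}\lem\|W\|_k$. This is the only normal regularity of the difference that we need. Together with (\ref{Wc}) and the identity $\hat v\cdot\NN=W_3+\hat v_y\cdot\nabla_y\hat\eta-\hat\eta\nabla_y\cdot v_y$, it gives
\begin{equation}\label{normal}
|\p_t\hat h|_{k-1}+\an{D^\e\hat\eta}_{k-1}+\an{\hat v\cdot\NN}_{k-1}\lem\cD_\ell .
\end{equation}

\begin{lemma}\label{LR}
Let $\Lambda=1+\|\p_zv\|_{s+1,0}+\sqrt\e\|\nabla^2v^\e\|_{s,0}$, which is bounded in $L^2(0,T)$ by (\ref{MRb}). Then
\[
\|R\|_{k-1,\ell}\lem\cD_\ell+\sqrt\e\quad(\ell\leq s-2),\qquad \|R\|_{k,0}\lem\Lambda\,(\cD_0+\sqrt\e).
\]
\end{lemma}

\begin{proof}
Let $(j,i,\Lambda')$ be $(k-1,s-1,1)$ in the first case and $(k,s,\Lambda)$ in the second. By (\ref{geo}) and (\ref{coef0}) respectively, the coefficients $P^\e$, $P$, $\nabla_yv$, $b^\e$, $b$, $D^\e P^\e$, $D^\e P$ and $D^\e\hat\eta$ are bounded in $\an\cdot_i$. Moreover,
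\[
\|\mathcal F\|_i\lem\sqrt\e\,\Lambda',\qquad \|D^\e(P\xi)\|_i\lem\Lambda' .
\]
In the first case these two bounds follow from Proposition \ref{PropT}. In the second they follow from the definition of $\Lambda$, from (\ref{qb}), and from
\[
D^\e\xi=\hat b\cdot Z\xi-M\xi-\nabla^\vp\p_z^\vp q .
\]
Now (\ref{P1}) and (\ref{eta}) bound all terms of $R$ but two. For the first of these, (\ref{P2}) and (\ref{normal}) give
\[
\|(\hat v\cdot\NN)\xi\|_j\lem\|\xi\|_{L^\infty}\|\hat v\|_k+\|\xi\|_s\an{\hat v\cdot\NN}_{k-1}\lem\cD_\ell .
\]
For the second, in each Leibniz term of $(D^\e\hat\eta)\hat P$ one factor carries at most $k-1$ derivatives. Hence
\[
\|(D^\e\hat\eta)\hat P\xi\|_j\lem\|\xi\|_s\big(\an{D^\e\hat\eta}_{k-1}\an{\hat P}_i+\an{D^\e\hat\eta}_i\an{\hat P}_{k-1}\big)\lem\cD_\ell .\qedhere
\]
\end{proof}

\subsection{Estimates for the Pressure Gradient and Time Derivatives}

\begin{lemma}\label{LP}
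For $\ell\leq s-2$,
\[
\big\|\widehat{\nabla^\vp q}\big\|_{k-1,\ell}+\|\p_tW\|_{k-1,\ell}\lem\cD_\ell+\sqrt\e .
\]
Consequently $\cD_{s-1}\lem\cD_0+\sqrt\e$ at each time.
\end{lemma}

\begin{proof}
Write (\ref{Weq}) as $\p_tW+E^\e\nabla\pi=F$, where $F=R-b^\e\cdot ZW-aE^\e\nabla\hat\eta$. By Lemma \ref{LR} and (\ref{qb}), $\|F\|_{k-1}\lem\cD_\ell+\sqrt\e$. Taking the divergence gives $\dv(E^\e\nabla\pi)=\dv F$, with $\pi|_{z=0}=0$. Lemma \ref{lin}(i) bounds $\nabla\pi$, and then the equation bounds $\p_tW$. The pressure estimate follows from (\ref{dq}) and $\|\nabla\psi^\e\|_{s-1}\lem\e$. Finally, by (\ref{normal}),
\[
\cD_{\ell+1}\leq\cD_0+\|\p_tW\|_{k-1,\ell}+|\p_t\hat h|_{k-1,\ell}\lem\cD_\ell+\sqrt\e .\qedhere
\]
\end{proof}

Take $k=3$ and $\ell=0$. By (\ref{conv}), $\|\widehat{\nabla^\vp q}\|_{2,0}\to0$ uniformly in time. By (\ref{qb}), $\|\p_z\widehat{\nabla^\vp q}\|_{2,0}\leq C$. So (\ref{tr}) gives (\ref{pres}), which completes the proof of Theorem \ref{ThmL}.

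\subsection{Estimates for Tangential Derivatives}

From now on the hypotheses of Theorem \ref{ThmR} are assumed.

\begin{lemma}\label{LE}
On $[0,T]$ we have $\cD_0(t)\lem\cD_0(0)+\sqrt\e$.
\end{lemma}

\begin{proof}
Here $\ell=0$. Let $G=(E^\e)^{-1}$, which is symmetric and uniformly positive. For $|\alpha|\leq k$, the field $W^\alpha=\mathcal L^\alpha W$ is divergence free by (\ref{Lie}). Multiply (\ref{Weq}) by $G$ and apply $\mathcal K^\alpha$:
\[
G\,D^\e W^\alpha+\nabla Z^\alpha\pi+a\nabla Z^\alpha\hat\eta=R^\alpha .
\]
The coefficients $G$, $b^\e$ and $a$ are bounded in $\an\cdot_s$. So (\ref{P2}) and Lemmas \ref{LR} and \ref{LP} give
\[
\|R^\alpha\|\lem\|R\|_k+\|D^\e W\|_{k-1}+\|W\|_k+\|\nabla\hat\eta\|_{k-1}\lem\Lambda(\cD_0+\sqrt\e).
\]
We test with $W^\alpha$. This is legitimate: $\|W\|_{k+1}\in L^2(0,T)$ by (\ref{MRb}), and then $\|(\p_tW,\nabla\pi)\|_k\in L^2(0,T)$ as in the proof of Lemma \ref{LP}.

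The pressure term vanishes, since $Z^\alpha\pi=0$ on $z=0$. Next,
\[
\int a\nabla Z^\alpha\hat\eta\cdot W^\alpha=\int_{z=0}a\,Z^\alpha\hat\eta\,Z^\alpha W_3-\int Z^\alpha\hat\eta\,\nabla a\cdot W^\alpha .
\]
The last integral is at most $C\an{\hat\eta}_k\|\nabla a\|_2\|W\|_k\lem\cD_0^2$. The boundary integral is zero if $\alpha_3>0$. If $\alpha_3=0$, then by (\ref{Wc}) it equals
\[
\int_{\R^2}a\,Z^\alpha\hat h\;Z^\alpha\big(\p_t\hat h+\nabla_y\cdot(\hat hv_y)\big)=\frac12\frac{\mathrm d}{\mathrm dt}\int_{\R^2}a|Z^\alpha\hat h|^2+O(|\hat h|_k^2).
\]
Here we integrated by parts in $y$. We used that $v|_{z=0}$ is bounded in $H^{s+1}$, and that $\p_ta$ and $\nabla_ya$ are bounded by (\ref{qb}). Summing over $\alpha$,
\[
\frac{\mathrm d}{\mathrm dt}\Big(\sum_\alpha\int GW^\alpha\cdot W^\alpha+\sum_{\alpha_3=0}\int_{\R^2}a|Z^\alpha\hat h|^2\Big)\lem\Lambda\,(\cD_0^2+\e).
\]
By the Taylor sign condition, the energy on the left is comparable to $\cD_0^2$. Gronwall's inequality finishes the proof.
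\end{proof}

Lemmas \ref{LP} and \ref{LE} give $\cD_{s-1}\lem\e^\lambda$, and (\ref{R1}) follows. Take $\ell=k-1$. Since $\|\p_z\hat v\|_k\leq C$, (\ref{tr}) gives $\an{\hat v}_k\lem\e^{\lambda/2}$. Together with (\ref{eta}) and (\ref{Hardy}), this shows that, for every tangential quantity $K$,
\begin{equation}\label{Khat}
\|\hat K\|_{k-1}\lem\e^\lambda,\qquad \an{\hat v}_k+\an{\hat K}_{k-1}+\an{\hat b}_{k-2}\lem\e^{\lambda/2}.
\end{equation}
The quantities $\NN\cdot\xi$ and $\NN\cdot\omega$ are tangential. Hence (\ref{R2}) holds, and so does (\ref{R4}), by (\ref{tr}).

\subsection{Estimates for Normal Derivatives}\label{S44}

It remains to prove (\ref{R3}). Let $j=k-2\geq0$. The hypotheses do not bound $\p_z\omega$, so we first replace $\omega$ by a smoother function. Put $\e'=\sqrt\e$. Let $\tilde\omega$ be the Lipschitz solution of the linear transport problem
\[
D\tilde\omega=K_1\tilde\omega+K_0,\qquad \tilde\omega(0)=\omega_0^{\e'},
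\]
in which $D$, $K_0$ and $K_1$ are those of the Euler solution.

\begin{lemma}\label{LT}
On $[0,T]$,
\[
\|\tilde\omega\|_{X^{s-1}}+\big|\tilde\omega|_{z=0}\big|_{X^{s-1}}\leq C,\qquad \|\tilde\omega-\omega\|_{X^j}\lem\e^{\lambda/2},\qquad \|\nabla\tilde\omega\|_{X^j}\lem\e^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $i\leq s-1$. Suppose that $Df=R$, where $\|R\|_{i,\ell}\lem\|f\|_{i,\ell}+\delta$ for all $\ell\leq i$. Then
\begin{equation}\label{TE}
\|f(t)\|_{X^i}\lem\|f(0)\|_{i,0}+\delta .
\end{equation}
Indeed, Lemma \ref{lin}(ii) with $F=0$ and (\ref{comD}) bound $\|f\|_{i,0}$. The equation $\p_tf=R-b\cdot Zf$ then adds the time derivatives one by one. The same holds on the plane $z=0$, to which $D$ is tangent. As usual for linear transport equations, the norms are seen to be finite by regularizing the coefficients and the data.

Apply (\ref{TE}) with $i=s-1$ to $\tilde\omega$ and to its trace. The initial trace is bounded in $H^{s-1}$, because it equals the trace of the tangential quantity $\omega_0^{\e'}-\zeta_0^{\e'}$. This gives the first estimate.

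Next, $D(\tilde\omega-\omega)=K_1(\tilde\omega-\omega)$, and $\|\omega_0^{\e'}-\omega_0\|_{j,0}\lem(\e')^\lambda$. This gives the second.

Finally,
\[
D\p_z\tilde\omega=(K_1-\p_zV)\p_z\tilde\omega-\p_zv_y\cdot\nabla_y\tilde\omega+\p_zK_1\,\tilde\omega+\p_zK_0 .
\]
By (\ref{P1}), (\ref{P2}) and (\ref{tr}), the norm $\|\cdot\|_{j,\ell}$ of the right side is at most
\[
C\big(1+\|\p_z\tilde\omega\|_{j,\ell}+\an{\tilde\omega}_{j,\ell}\big)\lem1+\|\p_z\tilde\omega\|_{j,\ell}.
\]
By Proposition \ref{PropT}, $\|\p_z\omega_0^{\e'}\|_{j,0}\lem(\e')^{-1/2}$. So (\ref{TE}) gives the third estimate.
\end{proof}

We remove the boundary value of $\omega^\e-\tilde\omega$ with an explicit corrector:
\[
\kappa=e^{z/\sqrt\e}\,(\omega^\e-\tilde\omega)|_{z=0},\qquad w=\omega^\e-\tilde\omega-\kappa .
\]
The trace of $\omega^\e$ is tangential, so it is bounded in $X^{s-1}$, like that of $\tilde\omega$. Also $|Z_3^ie^{z/\sqrt\e}|\lem e^{z/(2\sqrt\e)}$ and $\sqrt\e\,\p_z\kappa=\kappa$. Therefore
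\[
\|\kappa\|_{X^{j+1}}+\|D^\e\kappa\|_{X^j}+\sqrt\e\,\|\nabla\kappa\|_{X^j}\lem\e^{1/4}.
\]
We have $w|_{z=0}=0$ and $D^\e w=\dv\big(\e Q^\e(Q^\e)^\top\nabla w+\sqrt\e\,F'\big)+R$, where
\begin{align*}
F'&=\sqrt\e\,Q^\e(Q^\e)^\top\nabla(\tilde\omega+\kappa),\\
R&=K_1^\e(w+\kappa)+\hat K_1\tilde\omega+\hat K_0-\hat b\cdot Z\tilde\omega-D^\e\kappa+\frac\e{J^\e}\nabla^{\vp^\e}J^\e\cdot\nabla^{\vp^\e}\omega^\e .
\end{align*}
By Proposition \ref{PropT}, the last term of $R$ is $O(\sqrt\e)$ in $X^j$. For $\hat K_1\tilde\omega$ and $\hat b\cdot Z\tilde\omega$, use (\ref{Khat}) and the second inequality of (\ref{P1}) with $i=s-2$. Since $\lambda\leq\frac12$, Lemma \ref{LT} gives
\[
\|F'\|_{X^j}+\|w(0)\|_{X^j}\lem\e^{\lambda/2},\qquad \|R\|_{X^j}\lem\|w\|_{X^j}+\e^{\lambda/2}.
\]
Lemma \ref{lin}(iii), (\ref{comD}) and Gronwall's inequality yield $\|w\|_{X^j}\lem\e^{\lambda/2}$. Hence
\[
\|\hat\omega\|_{X^j}\leq\|w\|_{X^j}+\|\kappa\|_{X^j}+\|\tilde\omega-\omega\|_{X^j}\lem\e^{\lambda/2}.
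\]
By Lemma \ref{alg}, both $\xi$ and $\triangle^\vp q=-\operatorname{tr}M^2$ are affine in $\omega$, with coefficients smooth in $(\nabla_y\eta,\nabla_yv)$. By (\ref{P1}), (\ref{eta}) and (\ref{Khat}), their differences obey the same bound. This is (\ref{R3}), and the proof of Theorem \ref{ThmR} is complete.\qed

\end{document}
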